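# Planar Coverage Control Has No Bad Local Minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coverage control algorithms for mobile robotic networks, like Lloyd's algorithm and online $k$-means, perform gradient descent on a nonconvex cost. Their convergence theory identifies the limit as a critical point but does not say how good this point is. We prove that in the plane every local minimum is within a constant factor of the global minimum, with a constant independent of the number of robots. The result holds for every convex polygonal workspace, every positive Lipschitz event density, and every power $s\ge1$ of the distance. We deduce that the adaptive rule in which the closest robot steps toward each event almost surely reaches such a cost, from any distinct initial positions and without knowing the density. The proof attaches a quasiconformal map to the configuration. The integrability it needs lies exactly at the borderline of Astala's area distortion theorem, and second-order optimality supplies the missing strict inequality.

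## I. Introduction

A team of robots that must respond to randomly located events should wait in positions that keep the next event close to one of them. Cortés et al. [2] formulated this deployment task as the minimization of a multicenter function, and showed that its gradient can be followed using only local interactions. The same function is the distortion of a vector quantizer and the population cost of $k$-means clustering. Its critical points for the squared distance are the centroidal Voronoi configurations [3], [4]. Le Ny and Pappas [1] removed the need to know the event distribution by using a stochastic gradient, and applied the resulting rule to dynamic vehicle routing.

The guarantees available for these algorithms concern stationarity [1], [2], [5], [6]. They say nothing about the cost reached, and for general distributions a local minimum can be arbitrarily worse than the optimum [7]. More is known in special situations: on the line for log-concave densities [8], near a hexagonal lattice [9], and for well-separated mixtures [10]. Global minimizers are also known to have cells of regular size and shape [11], [12]. The latter proofs move a point from one part of the domain to another, and so they do not apply to local minimizers.

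Approximation guarantees have instead been obtained by adding something to gradient descent. Random seeding gives a logarithmic factor in expectation [13]. Local search with swaps gives a constant factor [7] and even approximation schemes [14], [15], and has a distributed version for robots [16]. These methods apply to arbitrary distributions, but they use the distribution to place or relocate centers across the workspace. To our knowledge, no approximation bound uniform in the number of robots was known for gradient descent itself, even for the uniform distribution on a square.

We show that in the plane, for regular densities, nothing needs to be added. Section III states that all local minima are within a constant factor of the optimum, and shows by examples that the statement fails for general critical points and for rough densities. Section IV proves the same guarantee, almost surely, for the adaptive algorithm of [1]. This gives its light-traffic routing policy an approximation guarantee for any number of vehicles, whereas [1] compares it with the optimum only for one. The proofs are in the appendices.

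## II. Preliminaries

### A. Notation

We identify $\mathbb R^2$ with $\mathbb C$ and write $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$. The closed disc of center $x$ and radius $r$ is $B(x,r)$, and $\mathbb D$ is the open unit disc. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on the data $\mathsf Q,\phi,s$ below, and not on $n$. We write $a\asymp b$ if $cb\le a\le Cb$.

### B. The Coverage Problem

**Assumption 1.** The workspace $\mathsf Q\subset\mathbb R^2$ is a compact convex polygon with nonempty interior, of diameter $d_{\mathsf Q}$. Event locations have a density $\phi$ that is Lipschitz and strictly positive on $\mathsf Q$. The cost exponent satisfies $s\ge1$.

The cost of a configuration $p=(p_1,\dots,p_n)\in\mathsf Q^n$ is
$$\mathcal E_n(p)=\int_{\mathsf Q}\min_i|z-p_i|^s\,\phi(z)\,dz ,$$
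and $\mathcal E_n^*$ is its minimum. The case $s=2$ is least-squares coverage, and $s=1$ is the multi-median problem. Any $n$ discs of radius $cn^{-1/2}$ have total probability at most $1/2$, so
$$\mathcal E_n^*\ge c\,n^{-s/2}.\tag{1}$$

Let $\mathsf D_n$ be the set of configurations in which two robots coincide, and let $\mathcal O_n=(\operatorname{int}\mathsf Q)^n\setminus\mathsf D_n$. For $p\notin\mathsf D_n$, let $V_i\subset\mathsf Q$ be the Voronoi cell of $p_i$ and $h_i$ its diameter. Let $\Gamma_i$ be the part of its boundary shared with other cells, with outer normal $\nu$. For $z\in V_i$ we set
$$\pi(z)=p_i,\qquad e(z)=z-p_i,\qquad \hat e=e/|e|,\qquad h(z)=h_i ,$$
with ties resolved arbitrarily. The Laplacian with respect to $p_i$ is denoted $\Delta_i$.

**Proposition 1.** *The function $\mathcal E_n$ is $C^1$ outside $\mathsf D_n$ and $C^2$ on $\mathcal O_n$, with*
$$\frac{\partial\mathcal E_n}{\partial p_i}=-s\int_{V_i}|e|^{s-2}e\,\phi\,dz,\tag{2}$$
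$$\Delta_i\mathcal E_n=s^2\int_{V_i}|e|^{s-2}\phi\,dz-\frac s2\int_{\Gamma_i}\frac{|e|^s}{e\cdot\nu}\,\phi\,dS .\tag{3}$$
*All critical points in $\mathsf Q^n\setminus\mathsf D_n$ lie in $\mathcal O_n$. Every local minimizer on $\mathsf Q^n$ is such a critical point.*

### C. Quasiconformal Maps

We use the following results; see [17] and [18, Chapters 3, 5 and 13].

**Theorem 1 (Beltrami equation and Astala's theorem).** *Let $\mu$ be measurable and supported in $\overline{\mathbb D}$, with $|\mu|\le\kappa<1$. There is a quasiconformal homeomorphism $F$ of $\mathbb C$ with $\bar\partial F=\mu\,\partial F$ and $F(z)=z+O(1/z)$ at infinity. It satisfies $F(\mathbb D)\subset B(0,2)$, and $F$ and $F^{-1}$ have moduli of continuity depending only on $\kappa$. On open sets where $\mu$ is smooth, $F$ is smooth and its Jacobian $J=(1-|\mu|^2)|\partial F|^2$ is positive. Moreover,*
$$\int_{\mathbb D}J^{\,t}\le C(\kappa,t)\qquad\text{for }-\frac{1-\kappa}{2\kappa}<t<\frac{1+\kappa}{2\kappa}.\tag{4}$$

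The bound for negative $t$ is Astala's bound for the positive exponent $1-t$, applied to $F^{-1}$.

## III. Quality of Locally Optimal Configurations

### A. Main Result

**Definition 1.** A critical point $p\in\mathcal O_n$ is *weakly stable* if $\Delta_i\mathcal E_n(p)\ge0$ for every $i$.

Critical points with a positive semidefinite Hessian are weakly stable, and hence so are local minimizers. It is even enough that no single robot can lower the cost by a small move.

**Theorem 2.** *Under Assumption 1 there is a constant $C_*=C_*(\mathsf Q,\phi,s)$ such that, for every $n\ge1$ and every weakly stable critical point $p$,*
$$\mathcal E_n(p)\le C_*\,\mathcal E_n^* .$$
*In particular, this holds for every local minimizer of $\mathcal E_n$.*

The proof is in Appendix A, and we outline it here for uniform $\phi$. By (1), we must show that $n\le C\,\mathcal E_n(p)^{-2/s}$. In other words, a stable configuration cannot waste most of its robots in small crowded regions.

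At a critical point, the tensor $|e|^s(I+s\,\hat e\hat e^{T})$, averaged over cells, is the stress of a medium in equilibrium: its divergence vanishes. In the plane such a tensor is, after a rotation, the derivative of a map $F$. The ratio $K$ of its eigenvalues is at most $1+s$, and it approaches this value only for needle-shaped cells. Thus $F$ is $K$-quasiconformal, with Jacobian $J\asymp h^{2s}$. If there are no needles, then
$$n\asymp\int h^{-2}\asymp\int J^{-1/s}.$$
With $K=(1+\kappa)/(1-\kappa)$, estimate (4) controls this integral precisely when $K<1+s$. Weak stability excludes needles, which gives the strict inequality.

Averaging over cells is legitimate only if cell sizes vary slowly, which is not known in advance. The second ingredient of the proof is a monotonicity formula for the discrete configuration that establishes this.

### B. Role of the Hypotheses

**Remark 1 (stability is needed).** For the uniform density on $[0,1]^2$, the configuration $p_i=\big(\frac{2i-1}{2n},\frac12\big)$ is critical. Its cost does not tend to zero.

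**Remark 2 (upper and lower bounds on $\phi$ are not enough).** Take $s=2$ and $\mathsf Q=[0,1]^2$. For $j\ge0$ let $x_j=\theta^j(\frac12,\frac12)$ and $B_j=B(x_j,\theta^j/20)$. Let $\phi$ be proportional to $\epsilon+\mathbf 1_{\cup_jB_j}$, and minimize $\mathcal E_n$ under the constraints $p_j\in B_j$, $0\le j<n$.

For small $\theta$, every feasible configuration satisfies $B_j\subset V_j\subset B(0,C\theta^{j-1})$, with an absolute constant $C$. The centroid of $V_j$ is then within $C(\theta^2+\epsilon\theta^{-3})\theta^j$ of $x_j$. It is therefore interior to $B_j$ if $\theta$ and then $\epsilon$ are chosen small.

Moving a robot to its centroid lowers the cost, so the constrained minimizer is interior and is a local minimizer of $\mathcal E_n$. Only one robot serves $B_0$, so the cost stays bounded below as $n\to\infty$.

## IV. Adaptive Coverage Control

Suppose now that $\phi$ is unknown and that the robots observe iid event locations $Z_1,Z_2,\dots$ with density $\phi$. Let $p^k$ be the configuration after $k$ events. When $Z_{k+1}$ appears, the closest robot, at distance $d$ from it, moves toward it by
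$$\min\{\gamma_k\,s\,d^{\,s-1},\ d\},\tag{5}$$
and the other robots stay in place. This is the stochastic gradient rule of [1], except that the robot stops at the event instead of being projected back on $\mathsf Q$. For $s=2$ it is online $k$-means. The robots only need to determine which of them is closest to each event.

**Theorem 3.** *Let Assumption 1 hold, and let $\gamma_k=\gamma_0(1+k)^{-\lambda}$ with $\gamma_0>0$ and $1/2<\lambda<1$. For every $n$ and every $p^0\in\mathsf Q^n\setminus\mathsf D_n$, almost surely $\mathcal E_n(p^k)$ converges and*
$$\lim_{k\to\infty}\mathcal E_n(p^k)\le C_*\,\mathcal E_n^*,$$
*where $C_*$ is the constant of Theorem 2.*

The proof is in Appendix B. It does not assume that critical points are isolated or that the sequence $p^k$ converges.

**Remark 3 (vehicle routing).** Consider the dynamic traveling repairman problem with $n$ vehicles of speed $v$, and take $s=1$. In the light-traffic limit the optimal mean waiting time is $\mathcal E_n^*/v$. The adaptive policy of [1, Section V-A] attains $\lim_k\mathcal E_n(p^k)/v$. With the updates of Theorem 3, it is therefore within a factor $C_*$ of the optimum for every fleet size.

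## V. Conclusions

For regular densities on a convex polygon, every local minimum of the coverage cost has the optimal order $n^{-s/2}$. The simplest adaptive deployment rule reaches this order almost surely, with no special initialization and no relocation of robots.

Several questions remain. We have not estimated $C_*$, and the value implied by the proof is large. We give no convergence rate in Theorem 3, and curved boundaries are not treated. The use of quasiconformal maps is specific to the plane, and we do not know whether Theorem 2 holds in dimension three or more.

## Appendix A. Proof of the Approximation Bound

### A. Derivatives and Shape of the Cells

*Proof of Proposition 1.* Formula (2) and the $C^1$ property are [1, Proposition 1]. We differentiate (2) as in the quadratic case [19]. Give the robots velocities $\xi_1,\dots,\xi_n$. The side $V_i\cap V_j$ then moves with normal velocity
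$$w_{ij}(z)=\frac{(z-p_i)\cdot\xi_i-(z-p_j)\cdot\xi_j}{|p_i-p_j|}.$$
The derivative of (2) is therefore
$$\int_{V_i}\nabla^2(|\cdot|^s)(e)\,\xi_i\,\phi\,dz-s\sum_j\int_{V_i\cap V_j}|e|^{s-2}e\,w_{ij}\,\phi\,dS .$$
The singularity $|e|^{s-2}$ is integrable in the plane. The bisectors bounding $V_i$ are distinct lines, none of which contains a side of $\mathsf Q$. Hence this expression is continuous on $\mathcal O_n$. Taking the trace in $\xi_i$ and using $|p_i-p_j|=2\,e\cdot\nu$ gives (3).

If $p_i\in\partial\mathsf Q$, then by (2) the vector $-\partial\mathcal E_n/\partial p_i$ is nonzero and points into $\mathsf Q$. If two robots coincide, any small displacement of one of them within $\mathsf Q$ lowers the cost. The last two assertions follow. ∎

For the rest of this appendix, $p$ is a weakly stable critical point and $\mathcal E=\mathcal E_n(p)$.

**Lemma 1.** *Every cell satisfies $B(p_i,ch_i)\subset V_i$.*

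*Proof.* Write $V$, $h$, $\Gamma$ for $V_i$, $h_i$, $\Gamma_i$. We first show that $\operatorname{area}(V)\ge ch^2$.

Fix a disc $B(o,\rho)\subset\mathsf Q$, and let $\ell$ be the line containing a diameter $[x,y]$ of $V$. If $V$ has a point at distance at least $\rho/4$ from $\ell$, its area is at least $h\rho/8\ge ch^2$.

Otherwise choose $o'\in B(o,\rho/2)$ at distance at least $\rho/2$ from $\ell$. This point is at distance at least $\rho/4$ from $V$, and it sees $[x,y]$ under an angle at least $ch$. Each segment from $o'$ to $[x,y]$ enters $V$ through $\Gamma$, so $\Gamma$ has length at least $ch$. By convexity, the part of $\partial V$ within distance $t$ of $p_i$ has length at most $2\pi t$. Hence $\int_\Gamma|e|^{s/2}dS\ge ch^{1+s/2}$.

Now use the Cauchy–Schwarz inequality, the identity $\int_{\partial V}e\cdot\nu\,dS=2\operatorname{area}(V)$, and weak stability in the form (3):
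$$ch^{2+s}\le\operatorname{area}(V)\int_\Gamma\frac{|e|^s}{e\cdot\nu}\,dS\le C\operatorname{area}(V)\,h^{s-1}\!\int_V\frac{dz}{|e|}\le Ch^{s-1}\operatorname{area}(V)^{3/2}.$$
This proves the area bound.

Next let $t$ be the distance from $p_i$ to $\partial V$, and let $u$ be the outer normal of the nearest side. Then $e\cdot u\le t$ on $V$. Since (2) vanishes,
$$\int_V|e|^{s-2}|e\cdot u|\,\phi=2\int_V|e|^{s-2}(e\cdot u)^+\phi\le Ch^st .$$
By the area bound, $|e\cdot u|\ge ch$ on at least half of $V$. The left side is therefore at least $ch^{s+1}$, and $t\ge ch$. ∎

Define
$$H(x,r)=\sum_{i:\ p_i\in B(x,r)}h_i^{2+s}.$$
Lemma 1 gives
$$\operatorname{area}(V_i)\asymp h_i^2,\qquad\int_{V_i}|e|^s\phi\asymp h_i^{2+s},\qquad h_i\le C|p_i-p_j|\quad(j\ne i).\tag{6}$$
If $r\ge h(x)$, the cells counted in $H(x,r)$ have diameter at most $Cr$ by (6). Since their interiors are disjoint,
$$H(x,r)\le Cr^{2+s}\qquad(r\ge h(x)).\tag{7}$$

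### B. Growth of the Cell Sizes

The next lemma improves the exponent in (7). The proof is an exact divergence identity followed by a hole-filling step in the manner of [20].

**Lemma 2.** *There are constants $\varepsilon>0$ and $C_0\ge2$ such that, for $x\in\mathsf Q$ and $C_0h(x)\le r\le R$,*
$$H(x,R)\le C\,(R/r)^{2+s-\varepsilon}H(x,r).\tag{8}$$

*Proof.* Place the origin at the robot $\pi(x)$, relabeled $p_0$, and define
$$\psi(z)=|z|^2-|e(z)|^2=\max_i\,(2z\cdot p_i-|p_i|^2).$$
This function vanishes on $V_0$. On any other cell $V_i$ we have $|e|\le|z|$, so by (6),
$$|p_i|/2\le|z|\le C|p_i|.\tag{9}$$
If $|z|\ge3h_0$, then $z/2$ lies in a cell $V_j$ with $j\ne0$. Thus $z\cdot p_j\ge|p_j|^2$ and $\psi(z)\ge|p_j|^2$. With (9), this gives
$$c|z|^2\le\psi(z)\le|z|^2\qquad(|z|\ge3h_0).\tag{10}$$

*The identity.* On $V_i$ put $a=p_i\cdot e$. Then
$$\psi=|p_i|^2+2a,\qquad z\cdot e=|e|^2+a,\qquad z\cdot p_i=\psi-a.$$
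Where $\psi>0$, consider the vector field
$$X=\frac z{|z|^2}\,\frac{|e|^s}{\psi^{s/2}} .$$
Since $z/|z|^2$ is divergence free,
$$\operatorname{div}X=\frac{s|e|^s}{|z|^2\psi^{s/2}}\Big(\frac{z\cdot e}{|e|^2}-\frac{z\cdot p_i}{\psi}\Big)=s\,a\,|e|^{s-2}\psi^{-1-s/2}.$$

Fix $\rho\ge3h_0$. Let $\chi$ equal $0$ on $[0,1]$, equal $1$ on $[2,\infty)$, and be linear in between. Set
$$m(t)=\chi(t/\rho^2)\exp(-\Lambda\sqrt t),\qquad q(t)=m(t)\,t^{-1-s/2},$$
where the constant $\Lambda$ is chosen below. The field $\phi\,m(\psi)X$ is Lipschitz on $\mathsf Q$. Its flux through $\partial\mathsf Q$ is nonnegative, because $\mathsf Q$ is convex and contains the origin. Using $z\cdot\nabla\psi=\psi+|\pi|^2$, we obtain
$$0\le s\!\int_{\mathsf Q}\phi|e|^{s-2}a\,q(\psi)+\int_{\mathsf Q}\frac{|e|^s}{|z|^2\psi^{s/2}}\Big[\phi\,m'(\psi)(\psi+|\pi|^2)+m(\psi)\,z\cdot\nabla\phi\Big].\tag{11}$$

By (9) and (10), there is a constant $C_1\ge2$ such that $\psi>2\rho^2$ on every cell with $|p_i|>C_1\rho$. Call these cells far and the others near. With $t=C_1\rho$, set
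$$S(t)=t^{-2-s}H(0,t),\qquad T(t)=\sum_{|p_i|>t}(h_i/|p_i|)^{2+s}.$$

*The second integral in (11).* The derivative of the exponential contributes at most $-\frac\Lambda2\phi\,m(\psi)\sqrt\psi$ to the bracket. By (10), this absorbs the term containing $\nabla\phi$ if $\Lambda$ is a large enough constant. The derivative of $\chi$ is supported in near cells, where it contributes at most $C|e|^s\rho^{-2-s}$ to the integrand. Hence this integral is at most $CS(t)$.

*The first integral in (11).* Criticality gives $\int_{V_i}\phi|e|^{s-2}a=0$. The contribution of $V_i$ therefore equals
$$s\int_{V_i}\phi\,|e|^{s-2}a\,\big[q(|p_i|^2+2a)-q(|p_i|^2)\big].$$
For a near cell, use $|q'|\le C\rho^{-4-s}$ to bound this by $C\rho^{-2-s}h_i^{2+s}$. For a far cell, $q'\le-c|p_i|^{-4-s}$ on the range of $\psi$ over the cell. By Lemma 1, its contribution is at most
$$-c|p_i|^{-4-s}\int_{V_i}\phi|e|^{s-2}a^2\le-c\,(h_i/|p_i|)^{2+s}.$$

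*Monotonicity.* We have shown that $T(t)\le C_2S(t)$ for $t\ge3C_1h_0$. The function
$$U(t)=S(t)+T(t)=\sum_i\Big(\frac{h_i}{\max(t,|p_i|)}\Big)^{2+s}$$
is locally Lipschitz. For almost every $t\ge 3C_1h_0$,
$$tU'(t)=-(2+s)S(t)\le-\varepsilon U(t),\qquad\varepsilon=\frac{2+s}{1+C_2}.$$
Thus $t^\varepsilon U(t)$ is nonincreasing on this range. Take $C_0=6C_1$ and recall that $|x|\le h_0$. Then
$$H(x,R)\le(2R)^{2+s}U(2R)\le CR^{2+s}(r/R)^\varepsilon S(r/2)\le C(R/r)^{2+s-\varepsilon}H(x,r).\qquad∎$$

**Corollary 1.** *The following hold for all $x\in\mathsf Q$ and all $i$.*

1. *If $C_0h(x)\le r\le C_0d_{\mathsf Q}$, then $H(x,r)\ge c\,r^{2+s-\varepsilon}\mathcal E$.*
2. *$h_i\ge c\,\mathcal E^{1/\varepsilon}$.*
3. *For each $\delta>0$ there is $L=L(\delta,\mathsf Q,\phi,s)$ such that $h_i\le Lh(x)+\delta\operatorname{dist}(x,V_i)$.*

*Proof.* For 1), take $R=r+d_{\mathsf Q}$ in (8) and use $\mathcal E\le C\sum_ih_i^{2+s}$. For 2), apply 1) with $x=p_i$ and $r=C_0h_i$, and use (7).

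For 3), take $r=C_0h(x)$ and $R=r+|p_i-x|$. Then (7) and (8) give $h_i\le Cr^\theta R^{1-\theta}$ with $\theta=\varepsilon/(2+s)$. Apply Young's inequality and $|p_i-x|\le\operatorname{dist}(x,V_i)+h_i$, and absorb the small multiple of $h_i$ into the left side. ∎

### C. An Estimate for Almost Closed Forms

The next lemma combines Theorem 1 with the similarity principle of Bers and Vekua [21].

**Lemma 3.** *Let $0<\kappa<1$, $0<t<(1-\kappa)/\kappa$ and $b\ge1$. Let $\alpha,\beta$ be smooth complex functions on $\mathbb D$, with $\alpha$ nowhere zero. Suppose that*
$$|\beta|\le\kappa|\alpha|,\qquad|\bar\partial\alpha-\partial\beta|\le b|\alpha|,\qquad\int_{\mathbb D}|\alpha|\le b\int_{\mathbb D/4}|\alpha| .$$
*Then*
$$\int_{\mathbb D/4}|\alpha|^{-t}\le C(\kappa,t,b)\Big(\int_{\mathbb D}|\alpha|\Big)^{-t}.$$

*Proof.* Constants here depend on $\kappa,t,b$. Normalize $\int_{\mathbb D}|\alpha|=1$. Let $F$ be given by Theorem 1 for $\mu=(\beta/\alpha)\mathbf 1_{\mathbb D}$, and let $\Omega=F(\mathbb D)$.

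Define $g$ on $\Omega$ by $g\circ F=\alpha/\partial F$, so that $\alpha\,dz+\beta\,d\bar z=(g\circ F)\,dF$. Taking exterior derivatives gives
$$\bar\partial\alpha-\partial\beta=\big((\bar\partial g)\circ F\big)\,J .$$
Hence $|\bar\partial g/g|\circ F\le CJ^{-1/2}$. For small $\tau>0$, (4) yields
$$\int_\Omega|\bar\partial g/g|^{2+2\tau}\le C\int_{\mathbb D}J^{-\tau}\le C .$$
By Hölder's inequality, the Cauchy transform $w$ of $\mathbf 1_\Omega\,\bar\partial g/g$ satisfies $|w|\le C$ on $\Omega$. The function $A=g\exp(-w)$ is holomorphic and has no zeros in $\Omega$, and
$$c\,|A\circ F|\,J^{1/2}\le|\alpha|\le C\,|A\circ F|\,J^{1/2}.\tag{12}$$

Decreasing $\tau$ if necessary, Hölder's inequality and (4) give
$$\int_\Omega|A|^\tau\le C\int_{\mathbb D}|\alpha|^\tau J^{1-\tau/2}\le C\Big(\int_{\mathbb D}J^{\frac{1-\tau/2}{1-\tau}}\Big)^{1-\tau}\le C .$$
The function $|A|^\tau$ is subharmonic, and $F(\mathbb D/2)$ is at distance at least $c$ from $\partial\Omega$. Thus $|A|<C'$ on $F(\mathbb D/2)$ for a constant $C'$.

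On the other hand, $\int_{\mathbb D/4}|\alpha|\ge1/b$, so by (12) and (4) we have $|A|\ge c$ at some point of $F(\mathbb D/4)$. This set is connected, lies in $B(0,2)$, and is at distance at least $c$ from the complement of $F(\mathbb D/2)$. Harnack's inequality for the positive harmonic function $\log(C'/|A|)$ then gives $|A|\ge c$ on all of $F(\mathbb D/4)$.

By (12), $|\alpha|^{-t}\le CJ^{-t/2}$ on $\mathbb D/4$, and (4) concludes the proof. ∎

### D. Counting the Robots

**Lemma 4.** *Let $x_0\in\mathsf Q$ and $r\le d_{\mathsf Q}$, and suppose that $B(x_0,8r)$ meets at most one side of $\mathsf Q$. Then*
$$\#\{i:\ p_i\in B(x_0,r/2)\}\le C\big(1+r^{2\varepsilon/s}\,\mathcal E^{-2/s}\big).$$

*Proof.* **Step 1: reflection.** If the disc meets a side, add the mirror images across that side of all cells, all robots and the density. The cells then cover $B(x_0,8r)$, and the functions $\phi$ and $|e|$ are Lipschitz on this disc. Every cell still satisfies Lemma 1 and $\int_{V_i}|e|^{s-2}e\,\phi=0$.

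Folding back onto $\mathsf Q$ does not increase distances, and it changes $H$ by a factor of at most two. Hence (8) and Corollary 1 remain valid for the enlarged family.

**Step 2: the stress.** Let $\xi$ be a smooth vector field supported in the interior of $B(x_0,8r)$. Integrate $\operatorname{div}(\phi|e|^s\xi)$ and use criticality on each cell:
$$0=\int\Big[\phi|e|^s\operatorname{div}\xi+|e|^s\nabla\phi\cdot\xi+s\,\phi|e|^{s-2}e\cdot\big(\xi(z)-\xi(\pi(z))\big)\Big]dz.\tag{13}$$
As in the definition of stress for particle systems [22], we spread the last term along the segment from $\pi(z)$ to $z$. Define integrable functions $\mathsf A\ge0$ and $\mathsf B$ by requiring, for all bounded measurable $f$,
$$\int f\,\mathsf A=\int\phi|e|^s\Big[2f(z)+s\int_0^1f(\pi+te)\,dt\Big]dz,$$
$$\int f\,\mathsf B=-s\int\phi|e|^s\,\hat e^{\,2}\int_0^1f(\pi+te)\,dt\,dz .$$
Here $\hat e^{\,2}$ is a complex square. Note that $|\mathsf B|\le\mathsf A$ and $2\phi|e|^s\le\mathsf A$.

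Regard $\xi$ as a complex function. Then $\operatorname{div}\xi=2\operatorname{Re}\partial\xi$, and the derivative of $\xi$ in direction $e$ is $e\,\partial\xi+\bar e\,\bar\partial\xi$. Equation (13) becomes
$$\operatorname{Re}\int\big(\mathsf A\,\partial\xi-\overline{\mathsf B}\,\bar\partial\xi+2|e|^s\,\xi\,\partial\phi\big)=0 .$$
Applying this also to $i\xi$ and conjugating, we find that in the sense of distributions
$$\bar\partial\mathsf A-\partial\mathsf B=2|e|^s\,\bar\partial\phi.\tag{14}$$
The exterior derivative of $\omega=\mathsf A\,dz+\mathsf B\,d\bar z$ is therefore bounded pointwise by $C\mathsf A$.

The segments stay within their cells, so
$$\int_{V_i}\mathsf A=(2+s)\int_{V_i}\phi|e|^s,\qquad\int_{V_i}\mathsf B=-s\int_{V_i}\phi|e|^s\hat e^{\,2}.$$
Consider the part $(\min\phi)\mathbf 1_{B(p_i,ch_i)}$ of the density. It carries a fixed fraction of the first integral, and by symmetry it contributes nothing to the second. Hence there is a constant $\kappa_0$ with
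$$\Big|\int_{V_i}\mathsf B\Big|\le\kappa_0\int_{V_i}\mathsf A,\qquad\kappa_0<\frac s{2+s}.\tag{15}$$

**Step 3: a slowly varying length scale.** Let $\delta\le1/(12C_0)$ be a constant to be fixed below. The function
$$\eta_0(x)=\max_i\big(h_i/\delta-\delta\operatorname{dist}(x,V_i)\big)$$
is $\delta$-Lipschitz. Mollify it at a sufficiently small scale to get a smooth $\eta$ with $|\nabla\eta|\le\delta$ and $\eta_0/2\le\eta\le2\eta_0$ on $B(x_0,8r)$. For $x$ in this disc,
$$h_i\le3\delta\eta(x)\ \text{ whenever }V_i\text{ meets }B(x,\eta(x)),\qquad\eta(x)\le C_\delta\,h(x).\tag{16}$$
The first bound follows from the definition of $\eta_0$. The second is Corollary 1, part 3, applied with $\delta^2$.

Suppose that $\eta>r$ somewhere in $B(x_0,4r)$. Then $\eta\ge r/2$ on $B(x_0,r)$, so $h\ge r/(2C_\delta)$ there. By (6), $B(x_0,r/2)$ contains a bounded number of robots and the lemma holds. From now on assume that $\eta\le r$ on $B(x_0,4r)$.

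**Step 4: averaging.** Fix a smooth probability density $\varrho$, supported in $\mathbb D$ and positive on $B(0,1/2)$. For $x\in B(x_0,4r)$, let $\langle f\rangle(x)$ be the integral of $f$ against the kernel $\eta(x)^{-2}\varrho((\cdot-x)/\eta(x))$.

By (16), this kernel oscillates by at most $C\delta\eta^{-2}$ on each cell. With (15) and (6), we get
$$|\langle\mathsf B\rangle|\le\kappa_0\langle\mathsf A\rangle+C\delta\,\eta^{-2}H(x,2\eta),\qquad\langle\mathsf A\rangle\ge c\,\eta^{-2}H(x,\eta/4).$$
Since $\eta/4\ge C_0h(x)$, (8) gives $H(x,2\eta)\le CH(x,\eta/4)$. Therefore
$$|\langle\mathsf B\rangle|\le(\kappa_0+C\delta)\langle\mathsf A\rangle,\tag{17}$$
with $C$ independent of $\delta$.

To preserve (14) we average $\omega$ as a differential form, as in [23]. For $y\in\mathbb D$ let $\Theta_y(x)=x+\eta(x)y$, and define
$$\alpha\,dz+\beta\,d\bar z=\int\Theta_y^*\omega\;\varrho(y)\,dy .$$
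The substitution $z=\Theta_y(x)$ shows that $\alpha$ and $\beta$ are smooth. Since $\Theta_y^*dz=dz+y\,d\eta$ and $|\mathsf B|\le\mathsf A$,
$$|\alpha-\langle\mathsf A\rangle|\le\delta\langle\mathsf A\rangle,\qquad|\beta-\langle\mathsf B\rangle|\le\delta\langle\mathsf A\rangle .$$
Pullbacks commute with the exterior derivative, so (14) gives $|\bar\partial\alpha-\partial\beta|\le C|\alpha|$. By (15) and (17), we can now fix $\delta$ so that
$$|\beta|\le\kappa|\alpha|\qquad\text{for a constant }\kappa<\frac s{2+s}.\tag{18}$$
With $\delta$ fixed, (16) and (6) give $c\eta^{-2}h^{2+s}\le\langle\mathsf A\rangle\le C\eta^s$. Hence $|\alpha|\asymp h^s$ on $B(x_0,4r)$.

**Step 5: the count.** All cells meeting $B(x_0,4r)$ have diameter at most $3\delta r$. In particular $r/2\ge C_0h(x_0)$. By (8),
$$\int_{B(x_0,4r)}|\alpha|\le CH(x_0,5r)\le CH(x_0,r/2)\le C\int_{B(x_0,r)}|\alpha| .$$
Inequality (18) says exactly that $2/s<(1-\kappa)/\kappa$. We may thus apply Lemma 3 with $t=2/s$, after rescaling $B(x_0,4r)$ to the unit disc. This gives
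$$\#\{i:\ p_i\in B(x_0,r/2)\}\le C\int_{B(x_0,r)}h^{-2}\le C\int_{B(x_0,r)}|\alpha|^{-2/s}\le Cr^2\big(r^{-2}H(x_0,r/2)\big)^{-2/s}.$$
By Corollary 1, part 1, the right side is at most $Cr^{2\varepsilon/s}\mathcal E^{-2/s}$. ∎

*Proof of Theorem 2.* For $j\ge0$, let $\mathsf Q_j$ be the set of points of $\mathsf Q$ whose distance to the nearest vertex lies in $(2^{-j-1}d_{\mathsf Q},\,2^{-j}d_{\mathsf Q}]$. Since $\mathsf Q$ is a polygon, $\mathsf Q_j$ is covered by at most $C$ discs $B(x_0,r/2)$ that satisfy the hypotheses of Lemma 4 with $r\asymp2^{-j}$.

By Lemma 1 and Corollary 1, part 2, every robot is at distance at least $c\,\mathcal E^{1/\varepsilon}$ from the vertices. Only the sets with $j\le C\log(2+1/\mathcal E)$ can therefore contain robots. Summing Lemma 4 and using $\mathcal E\le C$, we obtain
$$n\le C\log(2+1/\mathcal E)+C\,\mathcal E^{-2/s}\sum_{j\ge0}2^{-2j\varepsilon/s}\le C\,\mathcal E^{-2/s}.$$
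Thus $\mathcal E\le Cn^{-s/2}$, and (1) completes the proof. ∎

## Appendix B. Convergence of the Adaptive Algorithm

In this appendix $n$ is fixed, and constants may depend on $n$ and on the stepsize parameters. Write $G=\nabla\mathcal E_n$, and let $\mathcal F_k$ be the history of the first $k$ events.

A robot moves along a segment inside its own cell, so almost surely $p^k\in\mathsf Q^n\setminus\mathsf D_n$ for all $k$. For large $k$, the minimum in (5) equals $d$ only if $d\le s\gamma_k$, which has conditional probability $O(\gamma_k^2)$. Hence
$$p^{k+1}=p^k-\gamma_kG(p^k)+\gamma_kW_{k+1}+O(\gamma_k^3),\tag{19}$$
where $W_k$ is a bounded martingale difference sequence. Its conditional covariance is $\Sigma(p^k)+o(1)$, with
$$\Sigma=\operatorname{diag}_i\Big(s^2\!\int_{V_i}|e|^{2s-4}ee^T\phi\Big)-GG^T .$$
The matrix $\Sigma$ is continuous on $\mathcal O_n$ and positive definite at critical points. Since $\sum\gamma_k^2<\infty$, the series $\sum\gamma_kW_{k+1}$ converges almost surely.

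### A. Approach to the Critical Set

The following lemma is essentially [1, Theorem 3]. We give a short proof that covers (5) and includes the summability we need.

**Lemma 5.** *Almost surely, $\mathcal E_n(p^k)$ converges, $\sum_k\gamma_k|G(p^k)|^2<\infty$, and all limit points of $p^k$ are critical points in $\mathcal O_n$.*

*Proof.* Keep the cells of $p$ fixed while moving the robots by $y$. The resulting cost is an upper bound on $\mathcal E_n(p+y)$, and it has a bounded Hessian in $y$. Thus $\mathcal E_n(p+y)\le\mathcal E_n(p)+G(p)\cdot y+C|y|^2$. By (19),
$$E[\mathcal E_n(p^{k+1})\mid\mathcal F_k]\le\mathcal E_n(p^k)-\gamma_k|G(p^k)|^2+C\gamma_k^2 .$$
Supermartingale convergence gives the first two claims.

Next, $|G|$ is bounded below near $\mathsf D_n$. To see this, take a sequence of configurations in which a group of robots merges. Along a subsequence, one member of the group has a cell of area bounded below. This cell lies in a half-plane $\{e\cdot u\le t\}$ with $t\to0$. The last computation in Lemma 1 then shows that the component of (2) along $u$ stays away from zero.

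For small $\epsilon>0$, the sets $\{|G|\le\epsilon\}$ and $\{|G|\ge2\epsilon\}$ are therefore at some distance $\delta>0$ from each other. The first set is visited infinitely often, since $\sum\gamma_k=\infty$. By (19), each sufficiently late passage from the first set to the second adds at least $\epsilon\delta/2$ to $\sum\gamma_k|G(p^k)|^2$. There are thus finitely many such passages, and $G(p^k)\to0$. The last claim follows from Proposition 1. ∎

### B. Escape from Saddle Points

Nonconvergence to unstable equilibria goes back to Pemantle [24]. Since $\mathcal E_n$ is only known to be $C^2$ and its saddles need not be isolated, we adapt the two-trajectory argument of Jin et al. [25].

**Lemma 6.** *Let $p^*\in\mathcal O_n$ be a critical point whose Hessian $\mathsf H$ has a negative eigenvalue. There are $\delta,c_0,A>0$ with the following property. For all large $k$, on the event $|p^k-p^*|<\delta$, with conditional probability at least $c_0$ there is $l>k$ such that*
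$$|p^l-p^k|\ge\delta,\qquad\sum_{j=k}^{l-1}\gamma_j\le A\log(1/\gamma_k).$$

*Proof.* Let $\Phi$ be the time-one map of $\dot p=-G(p)$. It is $C^1$ near $p^*$, with $D\Phi(p^*)=\exp(-\mathsf H)$. Decompose a vector as $y=y^u+y^c$, where $y^u$ is its projection on the span of the eigenvectors of $\mathsf H$ with negative eigenvalues. Put $\ell(y)=|y^u|-|y^c|$, which is $2$-Lipschitz.

The matrix $\exp(-\mathsf H)$ expands $y^u$ by a factor at least $1+4\sigma$, for some $\sigma>0$, and it does not expand $y^c$. Choose a small closed ball $\mathcal B$ around $p^*$ on which $\|D\Phi-\exp(-\mathsf H)\|\le\sigma/4$ and $\Sigma$ is positive definite. If $x,x'\in\mathcal B$ and $\ell(x-x')\ge0$, then
$$\ell(\Phi(x)-\Phi(x'))\ge(1+3\sigma)\,\ell(x-x').\tag{20}$$
Take $\delta$ so small that trajectories starting within $2\delta$ of $p^*$ stay in the interior of $\mathcal B$ for one unit of time.

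Set $\gamma=\gamma_k$. Define $k=k_0<k_1<\cdots$ by letting each block of indices $[k_j,k_{j+1})$ be the shortest one whose stepsizes sum to at least one. As long as the iterates stay in $\mathcal B$, Gronwall's lemma and (19) give
$$|p^{k_{j+1}}-\Phi(p^{k_j})|\le C\gamma+C\max_{k_j\le l<k_{j+1}}\Big|\sum_{i=k_j}^l\gamma_iW_{i+1}\Big| .$$
By Doob's inequality, the right side has conditional second moment at most $C\gamma$. By Markov's inequality and a union bound, there is a constant $M$ such that, with probability at least $1/2$ given $\mathcal F_{k_1}$, it is at most $M\sqrt\gamma\,(1+\sigma)^j$ for all $j\ge1$.

Let $T=\lceil A'\log(1/\gamma)\rceil$. Call a point $x$ *trapped* if there are points $x_1=x,x_2,\dots,x_T$ in $\mathcal B$ with
$$|x_{j+1}-\Phi(x_j)|\le M\sqrt\gamma\,(1+\sigma)^j\qquad(1\le j<T).$$
Put $L=4M(1+\sigma)/\sigma$, and suppose that two trapped points satisfy $\ell(x-x')\ge L\sqrt\gamma$. By (20) and induction,
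$$\ell(x_j-x_j')\ge L\sqrt\gamma\,(1+2\sigma)^{j-1}.$$
For a large enough constant $A'$ and small $\gamma$, this exceeds the diameter of $\mathcal B$ at $j=T$, which is impossible.

Fix a unit vector $u$ with $u^c=0$. It follows that at least one of the two balls with centers $\Phi(p^k)\pm2L\sqrt\gamma\,u$ and radius $L\sqrt\gamma/2$ contains no trapped point.

We claim that $p^{k_1}$ falls in each of these balls with conditional probability bounded below. Let $x(t)$ be the trajectory starting at $p^k$, and let $\Psi(t)$ be the linearized flow along it from time $t$ to time $1$. Since $G$ is $C^1$, linearizing (19) gives
$$\frac{p^{k_1}-\Phi(p^k)}{\sqrt\gamma}=\frac1{\sqrt\gamma}\sum_{l=k}^{k_1-1}\gamma_l\Psi(t_l)W_{l+1}+o_P(1),\qquad t_l=\sum_{j=k}^{l-1}\gamma_j .$$
On this block $\gamma_l/\gamma\to1$ uniformly. Consider any sequence of starting times tending to infinity, with convergent starting points. By the martingale central limit theorem [26], the right side converges in law to a centered Gaussian vector with covariance
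$$\int_0^1\Psi(t)\,\Sigma(x(t))\,\Psi(t)^T\,dt ,$$
which is positive definite. The claim follows by compactness of the set of starting points.

With probability bounded below, therefore, $p^{k_1}$ is not trapped and the subsequent noise bounds hold. The iterates must then leave $\mathcal B$ by time $k_T$, and in doing so they move by at least $\delta$ from $p^k$. ∎

*Proof of Theorem 3.* By Lemma 5 and Theorem 2, it is enough to show that almost surely some limit point has a positive semidefinite Hessian. Suppose that this fails with positive probability.

The critical points with a negative eigenvalue are covered by countably many of the open balls given by Lemma 6, and the limit set is compact. Hence there is a fixed finite family of these balls such that, with positive probability, $p^k$ lies in their union for all large $k$. Let $\delta$, $c_0$ and $A$ be escape constants valid for the whole family.

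Starting from a large index, divide time into consecutive deterministic windows $[K_m,K_{m+1})$. Each is the shortest one whose stepsize sum $T_m$ is at least $A\log(1/\gamma_{K_m})$. Then $T_m\le C\log K_m$ and $K_m^{1-\lambda}\le Cm\log K_m$. Since $\lambda<1$, we get $T_m\le C\log(m+1)$, and so $\sum_m1/T_m=\infty$.

Let $I_m$ be the indicator that the iterates move at least $\delta$ away from $p^{K_m}$ by time $K_{m+1}$. On the event above, Lemma 6 gives $E[I_m\mid\mathcal F_{K_m}]\ge c_0$ for all large $m$. The conditional Borel–Cantelli lemma for bounded nonnegative variables then gives $\sum_mI_m/T_m=\infty$ almost surely on this event.

The series of noise terms in (19) converges. Thus for large $m$, the event $I_m=1$ forces $\sum\gamma_k|G(p^k)|\ge\delta/2$ over the window. By the Cauchy–Schwarz inequality,
$$\sum_{k=K_m}^{K_{m+1}-1}\gamma_k|G(p^k)|^2\ge\frac{\delta^2I_m}{4T_m}.$$
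Summing over $m$ contradicts Lemma 5. ∎
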